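\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\begin{document}
\title{Optical diffraction from screened aggregates:\\
exact exponents on both sides\\ of the structural transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structural transition of screened (Poisson) growth on the square lattice is derived rigorously, for every screening length and every growth exponent $\eta>0$. In a large cell the aggregate consists of a compact core and a single branch of fractal dimension exactly one. The branch starts within a logarithmic distance of an equipotential of the empty cell. The band-averaged diffracted intensity is proved to decay as $k^{-3}$ for an exposure taken during the dense growth, and as $k^{-1}$ for the branch.
\end{abstract}

An irreversibly growing deposit need not keep one morphology. Electrodeposits \cite{Fle} and bacterial colonies \cite{Ben} can remain dense up to some radius and become ramified beyond it. Light scattering is a natural probe of this change, and one would like to know which exponents it should find on either side.

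Two lattice models show such a transition. In the Poisson model of Louis, Guinea, Pla and Sander \cite{Lou,Cas}, the Laplace equation of dielectric breakdown \cite{Nie} acquires a screening term. Their simulations show dense growth giving way to a single branch, and their continuum analysis ties this to a change of sign of the surface field. The other model uses the biharmonic equation \cite{Wan}. P\'erez-Rodr\'{\i}guez, Wang and Canessa \cite{PWC} computed diffraction patterns for a few simulated clusters of both kinds (see also the review \cite{Can}). They found that the fractal dimension $d_f$ drops at the transition, from about $1.60$ to about $1.44$ in the Poisson case. We know of no proof of the transition, or of the value of $d_f$ beyond it.

For unscreened planar growth, the known results include the lower bounds $d_f\ge 3/2$ for diffusion limited aggregation \cite{Kes} and $d_f\ge 2-\eta/2$ for dielectric breakdown \cite{LS}. Simulations disagree on whether $d_f$ reaches one at a finite $\eta$ \cite{Has,Mat}. The closest rigorous work is that of Barlow, Pemantle and Perkins \cite{BPP}. They proved linear growth, a unique backbone and regeneration on a tree whose growth rates increase exponentially with the generation. Lattice growth with power-law weights was treated in \cite{BG}. In both works the rate of each site or edge is prescribed in advance. In Poisson growth, a new particle changes the rates of the other sites.

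Here we determine the large-scale structure of Poisson aggregates and their diffraction exponents. Beyond the transition we obtain $d_f=1$, however weak the screening, so that a value such as $1.44$ can only be an effective exponent of a small cluster. The result holds for all $\eta>0$, which covers for this model the case $\eta\ne1$ raised at the end of \cite{PWC}.

We first fix the optical quantities. Let $X$ be a set of $\#X$ sites of the unit square lattice, each carrying the same aperture. Apart from the form factor, which is of order one for $|q|\le1$, the Fraunhofer intensity is
\begin{equation}
I_X(q)=\Big|\sum_{x\in X}e^{-iq\cdot x}\Big|^2 .
\end{equation}
Division by $(\#X)^2$ gives the structure factor. We average over angles, as in \cite{PWC}, and over a band of moduli of fixed ratio $B$, as in \cite{AC}:
\begin{equation}\label{band}
\langle I_X\rangle(k)=\frac{1}{\pi(B^2-1)k^2}\int_{k\le|q|\le Bk}I_X(q)\,d^2q .
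\end{equation}

The growth takes place in the cell $D=\{x\in\mathbb Z^2:x_1^2+x_2^2<L^2\}$, with $L$ a large integer. Distances between sites are measured by $\|x\|=|x_1|+|x_2|$. The perimeter $\partial A$ of a set $A$ consists of the sites outside $A$ with a neighbour in $A$. For a cluster $A\subset D$, the potential $\phi_A$ equals $\varepsilon$ on $A$ and $1$ outside $D$. In $D\setminus A$ it solves the lattice equation $\nabla^2\phi=\lambda^2\phi$, that is,
\begin{equation}\label{pb}
\phi(x)=\frac s4\sum_{y\sim x}\phi(y),\qquad s=\frac{4}{4+\lambda^2}<1 .
\end{equation}
Starting from $A_0=\{0\}$, we obtain $A_{n+1}$ by adding a site $x\in\partial A_n$ with probability proportional to a power of the local field,
\begin{equation}\label{rule}
w(x)=|\phi_{A_n}(x)-\varepsilon|^\eta .
\end{equation}
If all weights vanish, any perimeter site may be taken. Growth stops at the step $N$ when a site outside $D$ is added. Physical time is defined by taking $w(x)$, in any fixed unit, as the rate at which $x$ is added. We write $A(t)$ for the cluster at time $t$.

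Fix $\lambda,\eta,a>0$ and let $0\le\varepsilon\le e^{-aL}$. This includes the grounded cluster, $\varepsilon=0$, and leaves room of order $L$ beyond the transition. Let $H=\phi_\emptyset$ be the potential of the empty cell, and put
\begin{equation}
\varepsilon_*=\max\{\varepsilon,H(0)\},\quad
\Omega=\{x:H(x)\le\varepsilon_*\},\quad
R=\ln\frac{\varepsilon_*}{H(0)},\quad \ell=\ln L .
\end{equation}
The letters $c,C$ denote positive constants that depend only on $\lambda,\eta,a$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

Our results are the following two statements. They hold together with probability at least $1-C/L$.

\medskip\noindent
(I) {\it There is a step $n_*$ such that the core $K=A_{n_*}$ and the branch $\Gamma=A_N\setminus K$ have these properties.
\begin{itemize}
\item[(a)] The core lies within distance $C\ell$ of $\Omega$ and within $C(R+\ell)$ of the seed. If $R\ge\ell^2$, it contains every site with $\|x\|\le cR$. The first site of $\Gamma$ lies within $C\ell$ of $\partial\Omega$.
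\item[(b)] The branch is a single chain of connected beads $\Gamma_1,\dots,\Gamma_J$, grown in this order, each of at most $\ell^5$ sites. Only the first site $y_i$ of $\Gamma_i$ touches the older part of the cluster, and there it touches only $\Gamma_{i-1}$ (the core, if $i=1$). Moreover $\|y_i-y_j\|\ge c|i-j|$.
\item[(c)] The branch has dimension one: $\#\Gamma\asymp L$ and
\begin{align}
\#\{y\in\Gamma:\|y-x\|\le r\}&\asymp r &&(x\in\Gamma,\ \ell^7\le r\le L),\label{mass}\\
\#\{(x,y)\in\Gamma^2:\|y-x\|\le r\}&\asymp Lr &&(1\le r\le L).\label{pairs}
\end{align}
\end{itemize}}

\noindent
(II) {\it For a sufficiently large constant $B$,
\begin{equation}\label{rod}
\langle I_\Gamma\rangle(k)\asymp L\,k^{-1}\qquad(1/L\le k\le 1/B).
\end{equation}
If $R\le L^{1/3}$, in particular if $\varepsilon=0$, the whole aggregate $A_N$ obeys the same law. If $R\ge\ell^2$, let $\tau$ be the first time at which $\max_{A(t)}H>s(1-s)\varepsilon/8$. Then $A(\tau)$ is a part of the core of radius $\asymp R$, and
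\begin{equation}\label{porod}
\frac1\tau\int_0^\tau\langle I_{A(t)}\rangle(k)\,dt\asymp R\,k^{-3}
\qquad(C/R\le k\le1/B).
\end{equation}}

The main difficulty is to exclude a broad front, or several arms, keeping pace with the leading tip. We show that any single perimeter site limits the time left for the entire growth, whatever screening the other sites produce (Eq.~(\ref{run})). This bounds the total growth rate (Eq.~(\ref{Z})) and forces frequent bottlenecks (Eq.~(\ref{cut})). We do this for a grounded cluster, then restore $\varepsilon$, and finally compute the intensities.

We begin with some properties of the potential. A solution of Eq.~(\ref{pb}) is the mean of $s^\nu$ times the boundary value found by a simple random walk, where $\nu$ is the number of steps needed to reach the boundary. Write $h_A$ for $\phi_A$ when $\varepsilon=0$. Then $0\le h_A\le H\le1$, and $h_A$ decreases as $A$ grows. Eq.~(\ref{pb}) gives
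\begin{equation}\label{asc}
h_A(x)/s\le\max_{y\sim x}h_A(y)\le 4h_A(x)/s\qquad(x\in D\setminus A).
\end{equation}
In particular $\ln H$ changes by at most $\ln(4/s)$ across a bond. With the walk representation this gives $(s/4)^L\le H(0)\le s^L$. If $U\subset D\setminus A$, the representation applied to $h_A-h_{A\cup U}$ yields
\begin{equation}\label{scr}
h_{A\cup U}(y)\ge h_A(y)-\max_{z\in U}s^{\|y-z\|}h_A(z).
\end{equation}
Let $M=\max_AH$. By Eq.~(\ref{asc}), a maximizer has a neighbour $y$ with $H(y)\ge M/s$. This site lies in $\partial A$, and we call it the tip. Using Eq.~(\ref{scr}) with $(\emptyset,A)$ in place of $(A,U)$, we find
\begin{equation}\label{tip}
h_A({\rm tip})\ge(s^{-1}-s)M,\qquad h_A\le H\le4M/s\ \ \mbox{on }\partial A .
\end{equation}

Consider now grounded growth, with rates $h_A^\eta$, from an {\it arbitrary} initial cluster $A_0\subset D$. No constant will depend on $A_0$ or $L$. Put $\kappa=(4/s)^\eta$ and $\theta=s^{\eta/2}$, and let $T$ be the time at which growth stops.

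We use the exponential embedding familiar from \cite{Ric,BPP}. Each site $y$ has an independent exponential threshold $E_y$ of mean one. It is added when the time integral of its rate, counted from its arrival on the perimeter, reaches $E_y$. At any step, given the history of additions and their times, the unused parts $E'_y$ of the thresholds of vacant sites are again independent exponentials of mean one.

Suppose that a step has produced the cluster $A$ at time $t<T$ (or that $t=0$), and that $x\in\partial A$ has rate $\rho>0$. We claim that, for every realization,
\begin{equation}\label{run}
T-t\le \frac{C_1\Phi}{\rho},\qquad \Phi=\sup_y E'_y\,\theta^{\|y-x\|},
\end{equation}
where $y$ ranges over $x$ and the sites with $h_A(y)>h_A(x)$.

To prove this, set $f(y)=h_A(y)s^{\|y-x\|/2}$, with $A$ frozen, and let $U$ be the set of sites added since time $t$. Suppose that growth is still running and that a current perimeter site $y$ satisfies $f(y)>f(z)$ for all $z\in U$. The triangle inequality gives
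\[
s^{\|y-z\|}h_A(z)\le s^{\|y-z\|/2}h_A(y)\le\sqrt s\,h_A(y)\qquad(z\in U).
\]
By Eq.~(\ref{scr}), the current rate of $y$ is then at least
\[
(1-\sqrt s)^\eta h_A(y)^\eta=(1-\sqrt s)^\eta f(y)^\eta\,\theta^{-\|y-x\|}.
\]
If $y$ is one of the sites entering $\Phi$, it follows that within a time $\Phi\,[(1-\sqrt s)f(y)]^{-\eta}$ either growth stops or $\max_Uf\ge f(y)$.

In the second case let $z$ maximize $f$ on $U$. By Eq.~(\ref{asc}), $z$ has a neighbour $y'$ with $f(y')\ge f(z)/\sqrt s$. This site belongs neither to $U$ nor to $A$, so it is on the perimeter and the argument can be repeated with $y'$. Start from $y=x$. After $i\ge1$ repetitions the site in use has $h_A\ge f\ge s^{-i/2}h_A(x)$, so it enters $\Phi$. Since $f\le1$, the repetitions end. Summing the waiting times gives Eq.~(\ref{run}) with $C_1=(1-\sqrt s)^{-\eta}/(1-\theta)$.

We next bound the total growth rate. Let $W_n$ be the sum of the rates on $\partial A_n$, with $W_N=0$, and let $M_n=\max_{A_n}H$. Divide the growth into stages as follows. Set $n_0=0$ and
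\[
\mu_m=M_{n_m}^\eta,\qquad Q_m=W_{n_m}/\mu_m ,
\]
and let $n_{m+1}$ be the first $n$ with $M_n^\eta\ge4\mu_m$, or $N$ if there is none. Thus $\mu_{m+1}\le4\kappa\mu_m$. Let $Z_m$ be the least nonnegative number such that
\[
W_n\le\mu_m(2Q_m+Z_m)\qquad(n_m\le n\le n_{m+1}).
\]
We shall show that, given the history up to step $n_m$,
\begin{equation}\label{Z}
\PP(Z_m>z)\le Ce^{-c\sqrt z}.
\end{equation}

It suffices to take $m=0$, with the unit of time chosen so that $\mu_0=1$. List the sites that lie on the perimeter at some step $n\le n_1$, $n<N$, in order of arrival, breaking ties in a fixed way. Let $t_x$ be the arrival time of $x$ and $\rho_x\le4\kappa^2$ its rate at that time. Rates only decrease, so $W_n\le V:=\sum_x\rho_x$ for $n\le n_1$. Adding $x$ creates at most three perimeter sites, each of rate at most $\kappa\rho_x$ by Eq.~(\ref{asc}). Hence
\begin{equation}\label{V}
V\le W_0+3\kappa\sum_{x\ {\rm added}}\rho_x ,
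\end{equation}
where the sum is over the sites added up to step $n_1$.

Put $\delta=1/(12\kappa)$. Say that a listed site has class $j\in\mathbb Z$ if $2^{j-1}<\rho_x\le2^j$, and call it early if in addition $2^j(T-t_x)>\delta$. An added site has $E_x\le\rho_x(T-t_x)$, so it is early or has $E_x\le\delta$. Let $X_j$ be the number of early sites of class $j$. Let $Y\ge0$ be the largest partial sum, along the list, of $\rho_x({\bf 1}_{\{E_x\le\delta\}}-2\delta)$. The sum in Eq.~(\ref{V}) is then at most $\sum_j2^jX_j+2\delta V+Y$. Since $6\kappa\delta=1/2$, we obtain
\begin{equation}\label{V2}
V\le2W_0+6\kappa\Big(Y+\sum_{j:\,2^j<8\kappa^2}2^jX_j\Big).
\end{equation}
Given the history up to the arrival of $x$ and the thresholds of the sites listed before it, $E_x$ is exponential of mean one. Also $1+\delta(e^u-1)\le e^{2\delta u}$ for $0\le u\le1$. The exponential of the partial sum divided by $4\kappa^2$ is therefore a supermartingale, and $\PP(Y>z)\le e^{-z/(4\kappa^2)}$.

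It remains to bound $X_j$. If $X_j\ge n$, the first $n$ sites of class $j$ are all early. Apply Eq.~(\ref{run}) at the arrival of each such site $x$. It shows that some vacant $y$ has, at that moment,
\begin{equation}\label{slow}
E'_y>\delta'\theta^{-\|y-x\|},\qquad\delta'=\delta/(2C_1).
\end{equation}
Let $r=\lceil n^{1/4}\rceil$. The probability that Eq.~(\ref{slow}) holds with $\|y-x\|>r$ for one of the first $n$ sites of class $j$ is at most
\[
n\sum_{d>r}4d\exp(-\delta'\theta^{-d})\le Ce^{-c\sqrt n}.
\]
Now go through the sites of class $j$ in order, and mark each one that is farther than $2r$ from all sites already marked. At least $c\sqrt n$ of the first $n$ are marked, and the balls of radius $r$ around them are disjoint. Condition on the history up to the arrival of a marked site $x$ and on the thresholds in the earlier balls. This decides whether Eq.~(\ref{slow}) held in those balls, and it leaves the unused thresholds in the new ball independent exponentials. With conditional probability at least
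\[
p_1=\prod_{y\in\mathbb Z^2}\big(1-\exp(-\delta'\theta^{-\|y\|})\big)>0,
\]
no site of the new ball satisfies Eq.~(\ref{slow}). Hence $\PP(X_j\ge n)\le(1-p_1)^{c\sqrt n}+Ce^{-c\sqrt n}$, uniformly in $j$. If the sum over $j$ in Eq.~(\ref{V2}) exceeds $z\ge1$, then $X_j>cz2^{-j/2}$ for some $j$. A union bound proves Eq.~(\ref{Z}).

The number of particles in a stage is controlled by $G_m=\sum_{n_m\le n<n_{m+1}}\mu_m/W_n$. By Eq.~(\ref{tip}), the tip of $A_n$ is chosen with probability $\pi_n\ge c\mu_m/W_n$. Each such choice multiplies $M_n$ by at least $1/s$, so there are at most $C$ of them in a stage. The exponential of $\frac12\sum\pi_n$ minus the number of these choices is a supermartingale. Thus $\EE e^{cG_m}\le C$, given the history up to $n_m$. From the definitions,
\begin{equation}\label{rec}
Q_{m+1}\le\tfrac12Q_m+\tfrac14Z_m,\qquad n_{m+1}-n_m\le G_m(2Q_m+Z_m).
\end{equation}
Choose a constant $\bar Q\ge1$ that bounds the conditional mean of $Z_m$, and call stage $m$ calm if $Q_m\le\bar Q$. If it is not calm, the conditional mean of $Q_{m+1}$ is at most $\frac34Q_m$. Therefore
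\begin{equation}\label{calm}
\PP(\mbox{none of the stages }0,\dots,m\mbox{ is calm})\le(3/4)^mQ_0 .
\end{equation}
Eq.~(\ref{rec}) also gives $\EE Q_m\le\max\{Q_0,\bar Q\}$ for all $m$.

We can now find the bottlenecks. The leader of stage $m$ is the site of $\partial A_{n_m}$ with the largest rate, ties being broken in a fixed way. A calm stage is a {\it cut} if no site of $\partial A_{n_m}$ other than its leader is ever added. A stage with $n_m=N$ counts as a terminal cut. Let $\sigma_1<\sigma_2<\cdots$ be the cuts of positive index. We claim that
\begin{equation}\label{cut}
\PP(\sigma_1>m)\le C(1+Q_0)e^{-cm}.
\end{equation}

First, a calm stage is a cut with conditional probability at least a constant $p_2>0$. Indeed, by Eq.~(\ref{tip}) its leader $x$ has rate $\rho\ge c\mu_m$, so that $W_{n_m}\le C\rho$. Require $E'_y\le\theta^{-\|y-x\|}$ for $y=x$ and for all vacant sites off the perimeter. Require $E'_y>C_1w(y)/\rho$ for the other perimeter sites. These conditions have joint probability at least
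\[
e^{-C_1W_{n_m}/\rho}\prod_{y\in\mathbb Z^2}\big(1-\exp(-\theta^{-\|y\|})\big)\ge p_2 .
\]
The other perimeter sites do not enter $\Phi$, because $x$ is the leader. By Eq.~(\ref{run}), growth stops within a time $C_1/\rho$, which is too short for any of them to be added.

Second, failure to be a cut is detected quickly. Suppose that stage $0$ is calm. The probability that a site of $\partial A_0$ is added after step $n_m$ is at most
\[
\EE\sum_{n_m\le n<N}\frac{W_0}{W_n}\le\bar Q\sum_{i\ge m}4^{-i}\,\EE G_i\le C4^{-m}.
\]
Wait until a site of $\partial A_0$ other than the leader is added, and then until the next calm stage begins. Let $\xi$ be the index of that stage, with $\xi=\infty$ if stage $0$ is a cut. Then $\PP(\xi<\infty)\le1-p_2$. The last display, together with Eq.~(\ref{calm}) applied from stage $m$, gives $\PP(2m<\xi<\infty)\le C(3/4)^m$. Hence, for a small constant $\gamma>0$,
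\[
\EE\,[e^{\gamma\xi};\,\xi<\infty]\le1-p_2/2 .
\]
Repeat this trial until it meets a cut. Summing over the number of failures, the total number $\xi_{\rm tot}$ of stages they take satisfies $\EE e^{\gamma\xi_{\rm tot}}\le2/p_2$. Eq.~(\ref{calm}) bounds the wait for the first calm stage of positive index, and Eq.~(\ref{cut}) follows.

Define the bead $\Gamma_i$ as the set of sites added between the beginnings of the cuts $\sigma_i$ and $\sigma_{i+1}$. Let $d_i=\#\Gamma_i$, with $d_i=0$ once growth has stopped. The first site $y_i$ of $\Gamma_i$ is the leader of $\sigma_i$. By the definition of a cut, no later site touches the cluster that existed before $y_i$. So the beads are connected, and their contacts are as stated in (I)(b).

By Eq.~(\ref{tip}), $H(y_i)^\eta\asymp\mu_{\sigma_i}$, while $\mu_{\sigma_j}\ge4^{j-i}\mu_{\sigma_i}$ for $i<j\le J$. Since $\ln H$ has bounded increments and the $y_i$ are distinct,
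\begin{equation}\label{sep}
\|y_i-y_j\|\ge c|i-j|,\qquad J\le CL .
\end{equation}

To bound the sizes of the beads, start from a calm stage and let $u\ge1$. Outside an event of probability $Cue^{-cu}$, we have $\sigma_1\le u$, and $G_m\le u$, $Z_m\le u^2$ for all $m<u$. Eq.~(\ref{rec}) then gives $n_{\sigma_1}\le Cu^4$. Thus
\begin{equation}\label{size}
\PP(n_{\sigma_1}>z)\le C\exp(-cz^{1/4}).
\end{equation}
A cut depends on the future, and we deal with this as is done for regeneration times of random walks \cite{SZ}. Suppose that $m$ is a cut. Every earlier perimeter site still vacant at step $n_m$ lies in $\partial A_{n_m}$, and it will be added only if it is the leader of $m$. The history up to $n_m$ then determines which earlier stages are cuts. So $\{\sigma_i=m\}$ is the intersection of an event of that history with the event that $m$ is a cut, and on it $d_1,\dots,d_{i-1}$ are functions of that history. Conditioning on $m$ being a cut multiplies probabilities by at most $1/p_2$.

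It follows that, given $d_1,\dots,d_{i-1}$, the size $d_i$ has a tail of the form (\ref{size}). The $d_i$ are therefore dominated by independent, identically distributed variables $\tilde d_i$ with such a tail. With probability at least $1-C/L$,
\begin{equation}\label{sums}
\max_id_i\le\ell^5,\qquad\sum_id_i^3\le CL,\qquad\sum_{i\in S}d_i\le C\,\#S+\ell^7
\end{equation}
for every interval $S$ of indices. The first estimate is a union bound, and the second is Chebyshev's inequality. For the third, $\EE\exp(\min\{\tilde d_i/\ell^5,1\})\le\exp(C/\ell^5)$, so the truncated sum over a given interval exceeds the bound with probability at most $e^{-\ell^2}$.

By Eqs.~(\ref{sep}) and (\ref{sums}), the beads meeting any ball of radius $r$ have indices in an interval of length $C(r+\ell^5)$. The ball therefore contains at most $C(r+\ell^7)$ of their sites. If $\Gamma_i$ and $\Gamma_j$ come within distance $r\ge1$ and $d_j\le d_i$, then $c|i-j|\le r+2d_i$. The number of pairs of sites within distance $r$ is thus at most
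\[
C\sum_id_i^2(r+d_i)\le CLr .
\]
These are the upper bounds in Eqs.~(\ref{mass}) and (\ref{pairs}). Eq.~(\ref{sums}) also bounds the total mass of the beads by $CL$.

We now return to growth from a seed at potential $\varepsilon$. The walk representation gives $\phi_A=h_A+\varepsilon g_A$, with $0\le g_A\le s$ outside $A$. Hence
\begin{equation}\label{field}
h_A-\varepsilon\le\phi_A-\varepsilon\le h_A-(1-s)\varepsilon\qquad\mbox{on }\partial A .
\end{equation}
Let $n'$ be the first step with $M_n\ge\varepsilon L^{5/\min\{1,\eta\}}$. Then $\varepsilon_*\le M_{n'}\le L^C\varepsilon_*<1$, so $n'<N$. From this step on, Eqs.~(\ref{tip}) and (\ref{field}) show that each weight differs from $h_A^\eta$ by at most $CL^{-5}M_n^\eta$, while the grounded weights sum to at least $cM_n^\eta$. There are at most $CL^2$ sites and $CL^2$ steps. With probability at least $1-C/L$, the remaining growth can therefore be coupled to coincide with grounded growth started from $A_{n'}$.

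For that process $Q_0\le CL^2$, so Eq.~(\ref{cut}) gives $\sigma_1\le C\ell$ with probability at least $1-C/L$. Let $n_*$ be the step at which this cut begins. A stage multiplies $M_n^\eta$ by at most $4\kappa$, so
\begin{equation}\label{level}
\varepsilon_*\le\max_KH\le L^C\varepsilon_*\le e^{-cL},\qquad H(y_1)\asymp\max_KH .
\end{equation}
In particular the cut is not terminal. The branch $\Gamma$ is the union of the beads. It is connected and joins $y_1$ to a site where $H=1$, so it has at least $cL$ sites. By connectedness, a ball of radius $r$ centred on $\Gamma$ contains at least $\min\{r,cL\}$ of them. This completes the proof of (I)(b) and (I)(c).

To turn Eq.~(\ref{level}) into a statement about distances, we use a lattice form of the moving plane method \cite{Ser}. Take one of the mirrors $x_1=m-\frac12$, $x_2=m-\frac12$ or $x_1-x_2=m$, with $m\ge1$ an integer. For $x$ on the side away from the seed, let $x'$ be its image and $v(x)=H(x)-H(x')$. If $x\notin D$, then $v(x)\ge0$. If $x\in D$, then $x'\in D$ and $v$ satisfies Eq.~(\ref{pb}) at $x$. A neighbour of $x$ on or across the mirror has the value $0$ or $-v(x)$. At a negative minimum we would have $v(x)\ge sv(x)$, which is impossible. So $v\ge0$ on the far side.

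In the first quadrant, $H$ therefore does not increase when a positive coordinate is lowered by one, or under the move $(x_1,x_2)\to(x_1-1,x_2+1)$ with $x_1\ge x_2+2$. Let $\|x\|_\infty=\max_i|x_i|$. These moves and the symmetries of the square give $H(y)\le H(x)$ whenever $\|y\|\le\|x\|$ and $\|y\|_\infty\le\|x\|_\infty$.

For $x\in D$ and an integer $0\le r<\|x\|_\infty$, let $z$ be a site nearest to $(1-(r+1)/\|x\|_\infty)x$. Every $y$ within distance $r$ of $z$ satisfies both norm inequalities, so $H(y)\le H(x)<1$. Applying Eq.~(\ref{asc}) $r$ times from $z$ gives
\begin{equation}\label{desc}
H(z)\le s^rH(x),\qquad\|z-x\|\le2r+3 .
\end{equation}
For $r=\|x\|_\infty-1$ we have $z=0$. Together with the bounded increments of $\ln H$, this yields
\begin{equation}\label{cone}
c\|x\|-C\le\ln\frac{H(x)}{H(0)}\le C\|x\|\qquad(x\in D).
\end{equation}
Eqs.~(\ref{level}) and (\ref{cone}) place $K$ within $C(R+\ell)$ of the seed. Eq.~(\ref{desc}), with $r=\min\{\lceil C\ell\rceil,\|x\|_\infty-1\}$, places $K$ and $y_1$ within $C\ell$ of $\Omega$. Since $H(y_1)\ge c\varepsilon_*$, Eq.~(\ref{asc}) also places $y_1$ within a bounded distance of the complement of $\Omega$.

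For the dense growth assume $R\ge\ell^2$, so that $\varepsilon_*=\varepsilon$. Before the time $\tau$, Eq.~(\ref{tip}) gives $h_A\le(1-s)\varepsilon/2$ on the perimeter. By Eq.~(\ref{field}) the field there is negative, and in units of $\varepsilon^\eta$ all rates lie between $c$ and $1$. We can thus compare with Eden growth \cite{Ric}. With probability at least $1-C/L$, the following hold for all integers $n\ge\ell^{3/2}$:
\begin{itemize}
\item every self-avoiding path of $n$ steps from the seed has threshold sum above $n/20$;
\item every site with $\|x\|\le n$ is joined to the seed by a path of threshold sum at most $2n$;
\item the thresholds of the sites with $\|x\|\le n$ sum to at most $Cn^2$.
\end{itemize}
Indeed, for a given $n$ the first fails with probability at most $4^n(n/20)^n/n!\le(e/5)^n$. The other two fail with probability at most $Cn^2(2/e)^n$, because $\EE e^{E_x/2}=2$.

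Before $\tau$, a site must spend a time at least $E_x$ on the perimeter to be added, and it cannot spend more than $CE_x$ there. By Eq.~(\ref{cone}), $A(\tau)$ has radius $\asymp R$. The three properties then give $\tau\asymp R$ and
\begin{equation}\label{dense}
\{x:\|x\|\le cR\}\subset A(\tau/2),\qquad\frac1\tau\int_0^\tau\#\partial A(t)\,dt\le CR .
\end{equation}
Similar time averages of the perimeter are used in \cite{Bou,DHL}. Since $H<\varepsilon$ on $A(\tau)$, Eq.~(\ref{level}) shows that $A(\tau)\subset K$. This completes the proof of (I).

We come finally to the diffraction patterns. Both laws follow from one Fourier estimate of a standard type (compare \cite{Str,BCT}). Integrals are over the zone $[-\pi,\pi]^2$. Suppose that nonnegative kernels $F_r$, $r=1,\dots,r_0$, satisfy
\begin{equation}\label{ker}
F_r(q)\le C\min\{r^2,|q|^{-2}\},\qquad F_r(q)\ge cr^2\ \mbox{ for }|q|\le1/r,\qquad F_1\ge c .
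\end{equation}
Suppose also that $u\ge0$ and $\int uF_r\asymp\Lambda r$ for these $r$. Then, for a large enough constant $B$,
\begin{equation}\label{taub}
\int_{k\le|q|\le Bk}u\asymp\Lambda k\qquad(1/r_0\le k\le1/B).
\end{equation}
To see this, take $r=\max\{1,\lfloor1/k\rfloor\}$. It gives $\int_{|q|\le k}u\le C\Lambda k$ for all $k\ge1/r_0$, and hence the upper bound. Summing over dyadic shells gives $\int_{|q|>k}u\,|q|^{-2}\le C\Lambda/k$. Now take $r=\lceil1/(k\sqrt B)\rceil$. The regions $|q|<k$ and $|q|>Bk$ contribute to $\int uF_r$ at most
\[
Cr^2\Lambda k+\frac{C\Lambda}{Bk}\le\frac{C\Lambda r}{\sqrt B},
\]
with $C$ independent of $B$. For large $B$ the band must contribute at least $c\Lambda r$. Since $F_r\le Cr^2$, the lower bound follows.

For the branch take $u=I_\Gamma$ and the Fej\'er kernel
\[
F_r(q)=\prod_{i=1}^2\frac{\sin^2(rq_i/2)}{r\sin^2(q_i/2)},
\]
which satisfies Eq.~(\ref{ker}). By (I)(c),
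\[
\frac1{4\pi^2}\int I_\Gamma F_r=\sum_{x,y\in\Gamma}\ \prod_{i=1}^2\Big(1-\frac{|x_i-y_i|}r\Big)_+\asymp Lr\qquad(1\le r\le L).
\]
Eq.~(\ref{taub}) with $\Lambda=L$ now gives Eq.~(\ref{rod}).

If $R\le L^{1/3}$, the core has radius at most $R'=CL^{1/3}$. It contains at most $CR'^2\min\{r,R'\}^2\le CLr$ pairs within distance $r$. There are at most $CR'^2(r+\ell^7)\le CLr$ such pairs with one site in $K$ and the other in $\Gamma$. The same calculation therefore applies to $A_N$.

For the dense growth take
\[
u(q)=\frac{|q|^2}\tau\int_0^\tau I_{A(t)}(q)\,dt,\qquad
F_r(q)=\frac{|1-e^{irq_1}|^2+|1-e^{irq_2}|^2}{|q|^2}.
\]
This kernel also satisfies Eq.~(\ref{ker}). By Parseval's identity, $(4\pi^2)^{-1}\int uF_r$ is the time average of
\[
\Delta_r(t)=\sum_{i=1}^2\#\big(A(t)\,\triangle\,(A(t)+re_i)\big),
\]
where $e_1,e_2$ are the unit vectors and $\triangle$ is the symmetric difference. We have $\Delta_r\le r\Delta_1\le4r\,\#\partial A(t)$. For $t\ge\tau/2$ and $r\le cR$, the ball in Eq.~(\ref{dense}) meets at least $cRr$ distinct progressions $x+r\mathbb Ze_1$. The leftmost occupied site of each one contributes to $\Delta_r$. Hence $\int uF_r\asymp Rr$, and Eq.~(\ref{taub}) with $\Lambda=R$ gives Eq.~(\ref{porod}). This completes the proof of (II).

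The rule (\ref{rule}) was used for $\varepsilon>0$ only through the bounds on the rates before $\tau$ and the closeness of the weights to $h_A^\eta$ after step $n'$. Both also hold for the weight $|\phi_A|^\eta$ written in \cite{PWC}, since $g_A\ge s/4$ on $\partial A\cap D$. Statements (I) and (II) are thus valid for that rule too.

These results bear on how a diffraction experiment should be read. The transition changes the exponent of the intensity from $3$ to $1$, while the dimension changes from $2$ to $1$. The usual relation $I\sim k^{-d_f}$ is therefore correct for the branch, whereas the dense cluster follows Porod's surface law \cite{Por}. When $L^{1/3}\ll R\ll L$, the core gives an intensity of order $R^4$ at $k=c/R$, well above the intensity of order $LR$ from the branch. Such a core should be masked before Eq.~(\ref{rod}) is tested. By (I)(a), the mask can be designed from the potential of the empty cell.

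Our constants depend on $\lambda$, and we make no claim about the fractal regime below the screening length. It would be interesting to find how the mass per unit length of the branch behaves as $\lambda\to0$. The biharmonic model also remains open, since it lacks the maximum principle behind Eqs.~(\ref{asc}) and (\ref{scr}).

\begin{thebibliography}{99}
\bibitem{Fle} V. Fleury, J.-N. Chazalviel and M. Rosso, Phys. Rev. Lett. {\bf 68}, 2492 (1992).
\bibitem{Ben} E. Ben-Jacob, H. Shmueli, O. Shochet and A. Tenenbaum, Physica A {\bf 187}, 378 (1992).
\bibitem{Lou} E. Louis, F. Guinea, O. Pla and L.M. Sander, Phys. Rev. Lett. {\bf 68}, 209 (1992).
\bibitem{Cas} J. Castell\'a, E. Louis, F. Guinea, O. Pla and L.M. Sander, Phys. Rev. E {\bf 47}, 2729 (1993).
\bibitem{Nie} L. Niemeyer, L. Pietronero and H.J. Wiesmann, Phys. Rev. Lett. {\bf 52}, 1033 (1984).
\bibitem{Wan} W. Wang and E. Canessa, Phys. Rev. E {\bf 47}, 1243 (1993).
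\bibitem{PWC} F. P\'erez-Rodr\'{\i}guez, W. Wang and E. Canessa, Opt. Commun. {\bf 108}, 185 (1994).
\bibitem{Can} E. Canessa, arXiv:cond-mat/9503015.
\bibitem{Kes} H. Kesten, J. Phys. A {\bf 20}, L29 (1987).
\bibitem{LS} I. Losev and S. Smirnov, arXiv:2307.14931.
\bibitem{Has} M.B. Hastings, Phys. Rev. Lett. {\bf 87}, 175502 (2001).
\bibitem{Mat} J. Mathiesen, M.H. Jensen and J.\O.H. Bakke, arXiv:0712.1739.
\bibitem{BPP} M.T. Barlow, R. Pemantle and E.A. Perkins, Probab. Theory Relat. Fields {\bf 107}, 1 (1997).
\bibitem{BG} S. Bubeck and E. Gwynne, arXiv:1508.05140.
\bibitem{AC} C. Allain and M. Cloitre, Phys. Rev. B {\bf 33}, 3566 (1986).
\bibitem{Ric} D. Richardson, Proc. Cambridge Philos. Soc. {\bf 74}, 515 (1973).
\bibitem{SZ} A.-S. Sznitman and M. Zerner, Ann. Probab. {\bf 27}, 1851 (1999).
\bibitem{Ser} J. Serrin, Arch. Rational Mech. Anal. {\bf 43}, 304 (1971).
\bibitem{Bou} G. Bouch, arXiv:1011.1881.
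\bibitem{DHL} M. Damron, J. Hanson and W.-K. Lam, Ann. Appl. Probab. {\bf 28}, 3184 (2018).
\bibitem{Str} R.S. Strichartz, J. Funct. Anal. {\bf 89}, 154 (1990).
\bibitem{BCT} L. Brandolini, L. Colzani and G. Travaglini, Ark. Mat. {\bf 35}, 253 (1997).
\bibitem{Por} G. Porod, Kolloid-Z. {\bf 124}, 83 (1951).
\end{thebibliography}
\end{document}
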